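\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SI}{\mathcal{SI}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}^c}
\newcommand{\Mc}{\widetilde{\mathcal{M}}^c}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\p}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Homotopy dimension of Torelli spaces of compact type}
\author{Claude}
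\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hc_g$ be a component of the hyperelliptic locus in the Torelli space of genus $g$ curves of compact type. Hain asked for the homology of this space. We prove that $\Hc_g$ is homotopy equivalent to a complex of dimension $g-1$, and that for $g\geq 3$ its homology in that degree is free abelian of infinite rank. In particular, $\Hc_3$ is homotopy equivalent to an infinite bouquet of $2$-spheres. We prove the same two statements, with $2g-3$ in place of $g-1$, for the universal cover of the moduli space of all curves of compact type. As an application, the abelian cycles of separating twists in the top homology of the hyperelliptic Torelli group are linearly independent in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed, connected, orientable surface of genus $g\geq 2$. A stable curve has \emph{compact type} if all of its nodes are separating. The \emph{Torelli space of compact type} parametrizes such curves together with a symplectic basis for their first homology. Let $\Hc_g$ be a component of the closure of the hyperelliptic locus in this space. It is a complex manifold of dimension $2g-1$, and the smooth curves in it form a classifying space for the hyperelliptic Torelli group $\SI(S_g)$. In genus $3$, the period map sends these components onto the $36$ theta-null divisors of Siegel space.

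We also study the universal cover $\Mc_g$ of the moduli orbifold of all genus $g$ curves of compact type. Its smooth curves form a classifying space for the Johnson kernel $\K(S_g)$, the subgroup of the mapping class group $\Mod(S_g)$ generated by twists about separating curves. The Torelli space of compact type is the quotient of $\Mc_g$ by a free abelian group \cite{johnson}.

\p{Homotopy dimension.} Hain \cite[Section 4]{hain} posed the problem of describing the topology of $\Hc_g$, and in particular its homology and its compactly supported cohomology. Brendle--Margalit--Putman proved his conjecture that $\Hc_g$ is simply connected \cite{bmp}. Kordek showed that $H_2(\Hc_g;\Q)$ is infinite dimensional for $g\geq 3$, and obtained further partial information in genus $3$ \cite{kordek}. Since $\Hc_g$ is Stein, it has the homotopy type of a complex of dimension $2g-1$. We show that about half of this dimension is enough.

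\begin{maintheorem}\label{thm:dim}
For $g\geq 2$, the spaces $\Hc_g$ and $\Mc_g$ are homotopy equivalent to CW complexes of dimensions $g-1$ and $2g-3$, respectively.
\end{maintheorem}

For $g=2$ both spaces are the Siegel upper half-space, which is contractible.

\p{Top-dimensional homology.} In all higher genera both bounds are sharp.

\begin{maintheorem}\label{thm:top}
For $g\geq 3$, the groups $H_{g-1}(\Hc_g;\Z)$ and $H_{2g-3}(\Mc_g;\Z)$ are free abelian of infinite rank.
\end{maintheorem}

By Poincar\'e duality, the first nonzero compactly supported cohomology group of $\Hc_g$ lies in degree $3g-1$ when $g \geq 3$. In genus $3$ we obtain a complete answer to Hain's problem for $\Hc_g$.

\begin{cor}\label{cor:three}
The space $\Hc_3$ is homotopy equivalent to a bouquet of countably infinitely many $2$-spheres.
\end{cor}

We do not determine the groups $H_k(\Hc_g;\Z)$ for $3\leq k\leq g-2$.

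\p{Abelian cycles.} A collection of $g-1$ disjoint, pairwise nonisotopic, symmetric separating curves gives a subgroup $\Z^{g-1}<\SI(S_g)$. The image of its fundamental class in $H_{g-1}(\SI(S_g);\Z)$ is called an \emph{abelian cycle}. Up to sign, it depends only on the $\SI(S_g)$-orbit of the collection.

\begin{theorem}\label{thm:ab}
For $g\geq 2$, the abelian cycles of the distinct orbits are linearly independent in $H_{g-1}(\SI(S_g);\Z)$.
\end{theorem}

The case $g=2$ follows from Mess's theorem \cite{mess}, and the case $g=3$ was recently proven by Spiridonov \cite{spir}. For abelian cycles in $\K(S_g)$, see \cite{spirK}.

\p{Dimensions of Torelli groups.} The numbers in Main Theorem~\ref{thm:dim} are the cohomological dimensions
\[ \cd(\SI(S_g))=g-1 \qquad\text{and}\qquad \cd(\K(S_g))=2g-3, \]
computed by Brendle--Childers--Margalit \cite{bcm} and by Bestvina--Bux--Margalit \cite{bbm}. These computations do not imply our theorem, since filling in a divisor can raise the homotopy dimension. Applied one stratum at a time, the first of them bounds the homotopy dimension of $\Hc_g$ only by $2g-2$.

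Our main tool is the complex of symmetric cycles of \cite{bcm}, together with the complex of cycles of \cite{bbm} on which it is based. From these papers we take the balance between the dimension of a cell and that of its stabilizer, and the injectivity of the top homology of a vertex stabilizer. We add the observation that the cycles disjoint from a separating multicurve still form a contractible complex. This lets us run the count \emph{relative} to the complex of separating curves. We cut along cycles repeatedly until only planar surfaces remain, and there we finish with Artin's vanishing theorem.

\section{Null curves and relative dimension}

We treat the two spaces together, according to the following conventions.
\begin{itemize}
\item[(H)] Here $s$ is a hyperelliptic involution, $G=\SI(S_g)$, and $d=g-1$. The surface $O$ is the sphere $S_g/\langle s\rangle$, with its $2g+2$ cone points regarded as punctures. By the Birman--Hilden theorem, $G$ embeds in the pure mapping class group $\PMod(O)$; see \cite{bcm,bmp}.
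\item[(K)] Here $G=\K(S_g)$, $d=2g-3$, and $O=S_g$.
\end{itemize}
Curves are essential and nonperipheral. A curve $\gamma$ in $O$ is \emph{null} if its preimage in $S_g$ is a single separating curve. In case (H), this means that $\gamma$ surrounds an odd number of cone points. The twist about the preimage is an element $t_\gamma$ of $G$.

Let $M$ be a multicurve in $O$, possibly empty. Its \emph{pieces} are the components of $O-M$, and we call their punctures \emph{holes}. By a theorem of Ivanov \cite{ivanov}, the group $\Stab_G(M)$ preserves every piece and every hole. Let $G_M$ be its image in the product $\prod_R\PMod(R)$ over the pieces. Let $C_M$ be the complex spanned by the null curves in the pieces of $M$.

\begin{fact}\label{fact:twist}
The kernel of $\Stab_G(M)\to G_M$ is generated by the $t_\gamma$ with $\gamma\in M$ null. The group $G_M$ is torsion free.
\end{fact}

\begin{proof}
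The kernel consists of multitwists about $M$. We have $\SI(S_g)\leq\K(S_g)$ \cite[Section 1]{bcm}, and a multitwist in $\K(S_g)$ involves only separating curves \cite[Theorem A.1]{bbm}. Passing to a power, we see that the exponents of the non-null curves vanish. In case (H), an odd exponent on a null curve would make the lift act with opposite signs on the homology of the two adjacent pieces of the null part of $M$. So these exponents are even.

Pure mapping class groups of punctured spheres are torsion free. On a piece of positive genus in case (K), the group $G_M$ acts trivially on the homology of the closed-up piece, which excludes torsion.
\end{proof}

\p{Weights.} The \emph{genus} of a piece $R$ is the genus of a component of its preimage in $S_g$. We define a weight $w(R)$ as follows.

In case (H), call a hole \emph{odd} if it is a cone point or comes from a null curve, and \emph{even} otherwise. Say that $R$ has $k$ odd holes and $p$ even holes. Then $k$ is even. If $k>0$, then $R$ has genus $k/2-1$ and we set $w(R)=p+k/2-2$. If $k=0$, then $R$ has genus $0$ and we set $w(R)=p-3$.

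In case (K), say that $R$ has genus $h$ and $p$ holes. We call $R$ \emph{exceptional} if $h=0$ and all holes come from null curves. We set $w(R)=2p-6$ if $R$ is exceptional, and $w(R)=2h+p-3$ otherwise.

Let $w(M)$ be the sum of the weights of the pieces. Thus $w(\emptyset)=d$.

\p{Relative dimension.} Suppose that a group $\Gamma$ acts on a simplicial complex $C$. Let $\widehat C$ be the augmented chain complex of $C$, graded by the number of vertices, so that the empty simplex has degree $0$. We write $H_*(\Gamma,C;A)$ and $H^*(\Gamma,C;A)$ for the hyper-Tor and hyper-Ext of $\widehat C$ with a $\Gamma$-module $A$. These are the equivariant (co)homology groups of the cone on $C$ relative to $C$. We omit $A$ when $A=\Z$.

Let $\cd(\Gamma,C)$ be the supremum of those $n$ for which some $H^n(\Gamma,C;A)$ is nonzero. Equivalently, it is the least top degree of a complex of projective $\Z\Gamma$-modules quasi-isomorphic to $\widehat C$. Restricting and tensoring such complexes gives the following.

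\begin{fact}\label{fact:cd}
If $\Gamma'\leq\Gamma$, then $\cd(\Gamma',C)\leq\cd(\Gamma,C)$. For joins, we have
\[ \cd(\Gamma_1\times\Gamma_2,C_1*C_2)\leq\cd(\Gamma_1,C_1)+\cd(\Gamma_2,C_2). \]
\end{fact}

Our main technical result is the next theorem, which we prove in Section~\ref{sec:dim}.

\begin{theorem}\label{thm:rel}
For every multicurve $M$, we have $\cd(G_M,C_M)\leq w(M)$.
\end{theorem}

\section{Cycles disjoint from null curves}

Let $\Sigma$ be a closed hyperbolic surface and let $x\in H_1(\Sigma;\Z)$ be primitive. A \emph{cycle} is a positive real combination of disjoint, nonisotopic, oriented simple closed curves. It is \emph{reduced} if no nonempty subset of these curves has homology classes summing to zero. The reduced cycles representing $x$ form the \emph{complex of cycles} $\B_x(\Sigma)$. Its cells are convex polytopes, indexed by supports. The directions in a cell are the boundaries of real functions on the set of complementary components of the support. So a support with $N$ complementary components gives a cell of dimension $N-1$.

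We recall the contraction of $\B_x(\Sigma)$ from \cite{bbm} and \cite[Proposition 7]{hm}. Given cycles $c_0$ and $c$, realize both by weighted geodesics. The operation Surger resolves the crossings of $(1-t)c+tc_0$ in accordance with the orientations and discards trivial curves. The operation Drain then subtracts all nullhomologous sub-multicurves at equal rates until none remains. The resulting paths contract $\B_x(\Sigma)$ to $c_0$.

Suppose that $s$ is an orientation-preserving isometric involution of $\Sigma$ with $s_*x=-x$. Then $\sigma(c)=-s(c)$ is an involution of $\B_x(\Sigma)$. As observed in \cite[Section 2]{bcm}, both operations commute with $\sigma$.

\begin{lemma}\label{lem:contract}
Let $\eta$ be a multicurve of separating curves in $\Sigma$. The cycles in $\B_x(\Sigma)$ that are disjoint from $\eta$ form a contractible subcomplex. If $s$ is as above and preserves $\eta$, then the fixed set of $\sigma$ in this subcomplex is also contractible.
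\end{lemma}

\begin{proof}
Write $x$ as a sum of classes carried by the components of $\Sigma-\eta$, and represent each nonzero summand by a multiple of a simple closed curve. This gives a reduced cycle $c_0$ disjoint from $\eta$. Surger produces curves in an arbitrarily small neighborhood of the given geodesics, and Drain only shrinks supports. So the contraction to $c_0$ preserves the subcomplex.

For the second statement, replace $c_0$ by the result of applying both operations to $(c_0+\sigma(c_0))/2$. This cycle is fixed by $\sigma$, and so the contraction to it preserves the fixed set.
\end{proof}

\p{The complex of a piece.} Let $R$ be a piece of $M$ with positive genus. Its preimage $\widetilde R$ in $S_g$ is connected. Choose a primitive class $x$ in the homology of the closed surface obtained by capping $\widetilde R$ with disks. The group $\Stab_G(M)$ fixes $x$.

Form $\Sigma$ by instead gluing a one-holed torus to each boundary component of $\widetilde R$, and extend $s$ over these tori in case (H). We regard $x$ as a class in $\Sigma$ with no component in the tori. Let $B$ be the complex of cycles in $\B_x(\Sigma)$ that are disjoint from $\partial\widetilde R$ and, in case (H), fixed by $\sigma$. These cycles are reduced, so they lie in $\widetilde R$, and their curves are nonseparating in $S_g$. The group $G_M$ acts on $B$.

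Each cell $\tau$ of $B$ determines a nonempty multicurve $M_\tau$ of non-null curves in $R$, namely the image of its support. In case (H), an $s$-invariant curve of the support projects to an arc joining two cone points. As in \cite{bcm}, we then record the boundary of a neighborhood of that arc. By Fact~\ref{fact:twist}, the stabilizer of $\tau$ in $G_M$ is $G_{M\cup M_\tau}$.

\begin{lemma}\label{lem:count}
For every cell $\tau$ of $B$, we have $\dim(\tau)+w(M\cup M_\tau)=w(M)$.
\end{lemma}

\begin{proof}
In case (K), say that $M_\tau$ cuts $R$ into $N$ pieces. Each has a non-null hole, so none is exceptional. Since a nonexceptional piece has weight $-\chi-1$, the weight drops by $N-1=\dim(\tau)$.

In case (H), say that $M_\tau$ cuts $R$ into $P$ pieces with odd holes and $Z$ pieces without. The former have connected preimage, while the latter have two preimages interchanged by $s$. The boundary of a function $n$ on the complementary components is $\sigma$-invariant exactly when $n+n\circ s$ is constant. Hence $\dim(\tau)=Z$. As $R$ is planar, $|M_\tau|=P+Z-1$. The new pieces therefore have total weight
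\[ p+2(P+Z-1)+k/2-2P-3Z=w(R)-Z. \qedhere \]
\end{proof}

\begin{prop}\label{prop:ss}
For every $G_M$-module $A$ there is a spectral sequence
\[ E^1_{i,j}=\bigoplus_{\tau}H_j(G_{M\cup M_\tau},C_{M\cup M_\tau};A)\ \Longrightarrow\ H_{i+j}(G_M,C_M;A), \]
where $\tau$ runs over the orbits of $i$-cells of $B$. There is a dual spectral sequence in cohomology.
\end{prop}

\begin{proof}
For a simplex $\delta$ of $C_M$, possibly empty, let $B_\delta\subseteq B$ consist of the cycles disjoint from the preimage of $\delta$. The null curves of $R$ lift to separating curves of $\Sigma$, so $B_\delta$ is contractible by Lemma~\ref{lem:contract}.

Consider the subcomplex of $C_*(B)\otimes\widehat C_M$ spanned by the $\tau\otimes\delta$ with $\tau\subseteq B_\delta$. Since every $B_\delta$ is contractible, its augmentation to $\widehat C_M$ is a quasi-isomorphism. For fixed $\tau$, the simplices $\delta$ that occur are those of $C_{M\cup M_\tau}$. Now filter by $\dim(\tau)$ and apply Shapiro's lemma.
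\end{proof}

\section{Homotopy dimension}\label{sec:dim}

In this section we prove Theorem~\ref{thm:rel}, and deduce Main Theorem~\ref{thm:dim} and Theorem~\ref{thm:ab}.

We use Harvey's bordification of Teichm\"uller space \cite{harvey}. It is a contractible manifold with corners, with one contractible face for each multicurve. Suppose that a torsion-free group $\Gamma$ of mapping classes preserves a subcomplex $C$ of the curve complex. Then $H_*(\Gamma,C;A)$ is the homology of the quotient of the bordification by $\Gamma$, relative to the faces indexed by $C$. The same holds for cohomology.

\subsection{Planar pieces}

We need Artin's vanishing theorem with no finiteness assumption on stalks; see \cite[Section 1]{nori}.

\begin{fact}\label{fact:artin}
Let $V$ be a complex affine variety. Let $\mathcal A$ be a sheaf of abelian groups on $V$ that is locally constant on the strata of a finite algebraic stratification. Then $H^i(V;\mathcal A)=0$ for $i>\dim V$.
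\end{fact}

Let $R$ be a sphere with holes $1,\dots,n,\infty$, where $n\geq 2$. A curve in $R$ \emph{encloses} the set of holes on the side away from $\infty$. Let $\F$ be a family of proper subsets of $\{1,\dots,n\}$, each with at least two elements. We say that $\F$ is \emph{admissible} if the following holds: every $J\subseteq\{1,\dots,n\}$ with $|J|\geq2$ and $J\notin\F$ has two elements that do not lie together in any member of $\F$ contained in $J$. Let $C_\F$ be the complex spanned by the curves that enclose members of $\F$.

\begin{prop}\label{prop:planar}
If $\F$ is admissible, then $\cd(\PMod(R),C_\F)\leq n-2$.
\end{prop}

\begin{proof}
We induct on $n$. For $n=2$ the group is trivial and the complex is empty.

Let $W$ be the bordification of the moduli space $\M_{0,n+1}$. It has one codimension one face $F_J$ for each $J$ with $2\leq |J|\leq n-1$. A $\PMod(R)$-module gives a local system on $W$. Let $\mathcal A$ be its extension by zero across the faces $F_J$ with $J\in\F$. We must show that $H^*(W;\mathcal A)$ vanishes above degree $n-2$.

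Choose holes $a$ and $b$ that lie together in no member of $\F$. Let $W'$ be the complement in $W$ of the faces $F_J$ with $a,b\in J$. None of these $J$ lies in $\F$, so by using collars we have $H^*(W;\mathcal A)=H^*(W';\mathcal A)$. Normalize the positions of the holes by $z_a=0$, $z_b=1$, and $z_\infty=\infty$. The other coordinates are all finite exactly on $W'$. They therefore define a proper map $\pi:W'\to\CC^{n-2}$. The sheaves $R^q\pi_*\mathcal A$ are locally constant on the strata of the arrangement $\{z_i=z_j\}$.

Consider a point where the sets of two or more coinciding holes are $J_1,\dots,J_m$. Its stratum has codimension $c=\sum(|J_r|-1)$, and each $|J_r|$ is less than $n$. If some $J_r$ lies in $\F$, then the fiber of $\pi$ is contained in $F_{J_r}$, and so $\mathcal A$ vanishes on it.

Otherwise, the fiber is the product over $r$ of a circle and the bordification of $\M_{0,|J_r|+1}$. On the $r$th factor, the faces where $\mathcal A$ vanishes are indexed by the members of $\F$ contained in $J_r$, and these form an admissible family. By induction and Fact~\ref{fact:cd}, the cohomology of the fiber vanishes above degree
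\[ \sum_r\big(1+(|J_r|-2)\big)=c. \]

Thus $R^q\pi_*\mathcal A$ is supported on an affine variety of dimension at most $n-2-q$. Fact~\ref{fact:artin} and the Leray spectral sequence complete the proof.
\end{proof}

\begin{lemma}\label{lem:genus0}
Let $R$ be a piece of genus $0$, and let $C(R)$ be the complex of null curves in $R$. Then $\cd(\PMod(R),C(R))\leq w(R)$.
\end{lemma}

\begin{proof}
If $R$ is exceptional, then $w(R)$ is the real dimension of its moduli space, and the bound is clear. Otherwise $w(R)$ is the number of holes minus $3$. It then suffices to write $C(R)=C_\F$ with $\F$ admissible.

In case (H), if $R$ has no odd holes then $\F$ is empty. If it has two, let $\infty$ be an even hole. Then $\F$ consists of the sets of size at least two that contain exactly one odd hole. A set outside $\F$ contains either both odd holes, which serve as the required pair, or neither, in which case any pair serves.

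In case (K), partition the holes into \emph{blocks} according to the component of the complement of $R$ that they border. Some block has at least two elements, and we take $\infty$ in such a block. A curve is null exactly when it encloses a union of blocks. If $J$ is not a union of blocks, then it has an element whose block is not contained in $J$. That element lies in no member of $\F$ contained in $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rel}}

We induct on the sum of the genera of the pieces. Suppose first that this sum is zero. The group $G_M$ lies in $\prod\PMod(R)$ and $C_M$ is the join of the $C(R)$. So the theorem follows from Lemma~\ref{lem:genus0} and Fact~\ref{fact:cd}.

Otherwise, choose a piece of positive genus and form the complex $B$. Each $M\cup M_\tau$ has smaller total genus than $M$. By induction and Lemma~\ref{lem:count},
\[ \dim(\tau)+\cd(G_{M\cup M_\tau},C_{M\cup M_\tau})\leq w(M) \]
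for every cell $\tau$. Proposition~\ref{prop:ss} gives the theorem. \qed

\subsection{Proof of Main Theorem~\ref{thm:dim}}

Consider the part of the augmented Teichm\"uller space of $O-M$ in which only curves of $C_M$ are pinched. Let $X(M)$ be its quotient by $G_M$. Then $X(\emptyset)$ is $\Hc_g$ in case (H) and $\Mc_g$ in case (K).

By Fact~\ref{fact:twist}, the stabilizer of a point is generated by the $t_\gamma$ for the curves $\gamma$ pinched there. Plumbing coordinates \cite{hk} therefore make $X(M)$ a complex manifold. The newly pinched surfaces form a normal crossings divisor $\Delta(M)$, whose meridians are the $t_\gamma$. Disjoint null curves induce different splittings of $H_1(S_g;\Z)$, so they lie in different $G$-orbits. Hence the closed strata are the submanifolds $X(M\cup\delta)$, one for each $G_M$-orbit of simplices $\delta$ of $C_M$.

The space $X(M)$ is obtained from the bordification with null faces by passing to the quotient by $G_M$ and collapsing the twist circles in those faces. Consequently
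\begin{equation}\label{eq:pair}
H_*(X(M),\Delta(M))\cong H_*(G_M,C_M),
\end{equation}
and likewise for cohomology with coefficients in any abelian group.

\begin{lemma}\label{lem:weights}
Suppose that $M$ has no null curves and that $\delta$ is a simplex of $C_M$. If $M\cup\delta$ has no exceptional piece, then $w(M\cup\delta)=w(M)-|\delta|$. Otherwise $w(M\cup\delta)\leq w(M)-3$.
\end{lemma}

\begin{proof}
The first statement is immediate from the formulas for the weights. An exceptional piece with $p$ holes adds a further $p-3$. It is a vertex of valence $p$ in the dual tree of $\delta$. If this tree has $L$ leaves, then the sum of $(\text{valence}-2)$ over its other vertices is $L-2$, and $L\leq|\delta|$. So the total correction is at most $|\delta|-3$.
\end{proof}

Filter $X=X(\emptyset)$ by the number of nodes. By \eqref{eq:pair}, Theorem~\ref{thm:rel}, and Lemma~\ref{lem:weights}, each step of the filtration has no relative cohomology above degree $d$. Therefore $H^n(X;A)=0$ for all $n>d$ and all abelian groups $A$. By the universal coefficient theorem, $H_n(X;\Z)=0$ for $n>d$, and $H_d(X;\Z)$ is free.

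The group $\pi_1(X)$ is the quotient of $G$ by the $t_\gamma$. It is trivial, by definition in case (K) and by \cite{bmp} in case (H). A simply connected complex with the above homology is homotopy equivalent to one of dimension $d$. For $d\geq3$ this is a theorem of Wall \cite{wall}, and for $d\leq 2$ it follows from the theorems of Hurewicz and Whitehead. \qed

\subsection{Proof of Theorem~\ref{thm:ab}}

We are in case (H), where no piece is exceptional. The same filtration shows that $H^i(X(\delta);\Z)=0$ for $i>d-|\delta|$. The Leray spectral sequence for the inclusion of $X-\Delta(\emptyset)$ in $X$ has
\[ E_2^{i,j}=\prod_{|\delta|=j}H^i(X(\delta);\Z)\ \Longrightarrow\ H^{i+j}(G;\Z), \]
where the product is over orbits. It vanishes for $i+j>d$. So the edge map $H^d(G;\Z)\to E_2^{0,d}$ is surjective. This map evaluates a class on the small tori around the strata with $|\delta|=d$, and these tori represent the abelian cycles. Hence the abelian cycles have dual cohomology classes. \qed

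\section{Infinite generation of top homology}

We now prove Main Theorem~\ref{thm:top}. We first reduce to a space of genus zero curves, and then compute an Euler characteristic. Throughout, $g\geq3$.

In case (K), let $M_0$ consist of $g$ curves with connected complement $R_0$. In case (H), let $M_0$ consist of $g$ disjoint curves, each surrounding two cone points, and let $R_0$ be the piece outside them. In both cases $R_0$ is a sphere with $d+3$ holes. The space $Y=X(M_0)$ has complex dimension $d$.

\subsection{Reduction to genus zero}

\begin{prop}\label{prop:inject}
The group $H_d(Y;\Z)$ injects into $H_d(X;\Z)$.
\end{prop}

\begin{proof}
Build $M_0$ one curve at a time. Suppose that $M$ has been built and that $a$ is the next curve. Let $x$ be the class of a lift of $a$. This lift gives a vertex of the complex $B$, and $w(M\cup a)=w(M)=d$. By Theorem~\ref{thm:rel} and Lemma~\ref{lem:count}, the spectral sequence of Proposition~\ref{prop:ss} vanishes above total degree $d$. So no differential hits $E^1_{0,d}$, and
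\[ H_d(G_{M\cup a},C_{M\cup a})\to H_d(G_M,C_M) \]
is injective. It follows that $H_d(G_{M_0},C_{M_0})\to H_d(G,C_\emptyset)$ is injective.

Now let $M$ be $\emptyset$ or $M_0$. Write $\Delta=\Delta(M)$, and let $\Delta'$ be its singular locus. Theorem~\ref{thm:rel} and Lemma~\ref{lem:weights} give $H_d(\Delta)=0$ and $H_{d-1}(\Delta')=0$. Therefore $H_d(X(M))$ is the kernel of the connecting map $H_d(X(M),\Delta)\to H_{d-1}(\Delta,\Delta')$. Under \eqref{eq:pair}, this is a map
\[ \partial_M:H_d(G_M,C_M)\to\bigoplus_{\gamma\in C_M/G_M}H_{d-1}(G_{M\cup\gamma},C_{M\cup\gamma}). \]
In the bordification, $\partial_M$ takes the part of the boundary in the face of $\gamma$ and collapses the twist circle. Algebraically, it projects $\widehat C_M$ onto the simplices containing $\gamma$, applies Shapiro's lemma, and passes to the quotient of the stabilizer by $t_\gamma$. This description is natural under the inclusion of $(G_{M_0},C_{M_0})$ in $(G,C_\emptyset)$. So our injection carries $\ker\partial_{M_0}$ into $\ker\partial_\emptyset$.
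\end{proof}

\subsection{Ranks of the homology of $Y$}

The subgroup $G_{M_0}$ is normal in $\PMod(R_0)$. The quotient $Q$ acts properly on $Y$.

\begin{lemma}\label{lem:Q}
The group $Q$ is finitely generated and virtually nilpotent. The twist about any non-null curve of $R_0$ has infinite order in $Q$.
\end{lemma}

\begin{proof}
A mapping class of $S_g$ that fixes each oriented lift of each curve of $M_0$ fixes a Lagrangian in $H=H_1(S_g;\Z)$ pointwise. These classes therefore have abelian, unipotent image in $\Sp(H)$. In case (H), it follows that $Q$ is virtually abelian. In case (K), Johnson identified the quotient of the Torelli group by $\K(S_g)$ with $\Lambda^3H/H$ \cite{johnson}. Our abelian group acts unipotently on this module, so $Q$ is nilpotent. The second statement is Fact~\ref{fact:twist}, applied to the union of $M_0$ and the given curve.
\end{proof}

Choose a torsion-free nilpotent subgroup $Q_0<Q$ of finite index. It acts freely on $Y$, and it is infinite because $R_0$ contains non-null curves. Let $D$ be the skew field of fractions of $\Q[Q_0]$, which is flat over $\Q[Q_0]$. For a $Q$-invariant pair of subspaces of $Y$, set
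\[ b_k=[Q:Q_0]^{-1}\dim_D\big(D\otimes_{\Q[Q_0]}H_k(\,\cdot\,;\Q)\big). \]
For unions of strata, the alternating sum of the $b_k$ is the orbifold Euler characteristic of the quotient by $Q$. Let $\Delta=\Delta(M_0)$, with singular locus $\Delta'$. The duality argument in the next lemma is a standard one in the theory of arrangements; compare \cite{djl}.

\begin{lemma}\label{lem:conc}
The numbers $b_k(Y)$ and $b_k(Y,\Delta)$ vanish for $k\neq d$. The numbers $b_k(\Delta,\Delta')$ vanish for $k\neq d-1$.
\end{lemma}

\begin{proof}
Vanishing above these degrees follows from Theorem~\ref{thm:rel} and Lemma~\ref{lem:weights}.

Adding the faces of the non-null curves compactifies $Y/Q_0$ to a manifold with corners of real dimension $2d$. Each intersection of these faces is fibered by twist circles, which have infinite order in $Q_0$ by Lemma~\ref{lem:Q}. Since $t-1$ is invertible in $D$ for every nontrivial $t\in Q_0$, each intersection is $D$-acyclic. The same holds for its parts inside and outside the null divisor. Thus the boundary contributes nothing, and Poincar\'e--Lefschetz duality gives
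\[ b_k(Y)=b_{2d-k}(Y) \qquad\text{and}\qquad b_k(Y,\Delta)=b_{2d-k}(Y-\Delta). \]
The space $Y-\Delta$ covers $\M_{0,d+3}$, which has the homotopy type of a $d$-dimensional complex. So both numbers vanish for $k<d$. The same argument applies to the components of $\Delta$, which have complex dimension $d-1$.
\end{proof}

Let $\chi_g$ be the orbifold Euler characteristic of $Y/Q$. By Lemma~\ref{lem:conc}, we have $b_d(Y)=|\chi_g|$. We compute using the formula $\chi(\M_{0,n})=(-1)^{n-3}(n-3)!$.

\begin{lemma}\label{lem:chiH}
In case \textup{(H)}, we have $b_d(Y)>0$.
\end{lemma}

\begin{proof}
The piece $R_0$ has two cone points and $g$ even holes, and a curve in it is null exactly when it separates the two cone points. So the strata of $Y/Q$ correspond to the ordered partitions of the $g$ even holes into nonempty parts. A part of size $m$ contributes a factor $\M_{0,m+2}$. Each node contributes a factor $1/2$, since $t_\gamma$ is the square of a twist in $O$. Setting $\lambda=\log(1+z)$, we obtain
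\[ \sum_{g\geq1}\chi_g\frac{z^g}{g!}=\sum_{r\geq1}2^{1-r}\lambda^r=2f-2,\qquad\text{where } f=\frac{1}{1-\lambda/2}. \]
The series $f$ satisfies $2(1+z)f'=f^2$. Write
\[ f=1+z/2+\sum_{n\geq2}(-1)^{n-1}\beta_nz^n. \]
Comparing coefficients gives $\beta_2=0$, $\beta_3=1/24$, and
\[ 2(n+1)\beta_{n+1}=2(n-1)\beta_n+\beta_{n-1}+\sum_{\substack{i+j=n\\ i,j\geq2}}\beta_i\beta_j \qquad (n\geq3). \]
Hence $\beta_n>0$ for all $n\geq3$, and so $\chi_g\neq0$.
\end{proof}

\begin{lemma}\label{lem:chiK}
In case \textup{(K)}, we have $b_d(Y)>0$.
\end{lemma}

\begin{proof}
The holes of $R_0$ come in $g$ pairs, and a curve is null exactly when it splits no pair. For $g=3$, summing over the strata with $0$, $1$, $2$, and $3$ nodes gives
\[ \chi_3=-6+3\cdot2-3\cdot1+1=-2. \]
Now let $g\geq4$. By Lemma~\ref{lem:conc}, we have $b_d(Y,\Delta)=(2g-3)!$ and
\begin{align*}
b_{d-1}(\Delta,\Delta')&=\frac12\sum_{a=1}^{g-1}\binom ga(2a-2)!\,(2g-2a-2)!\\
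&=\frac{(2g-4)!}{2}\sum_{a=1}^{g-1}\binom ga\Big/\binom{2g-4}{2a-2}.
\end{align*}
In the last sum, the terms with $a=1$ and $a=g-1$ equal $g$. The other $g-3$ terms are at most $1$, because $\binom{2g-4}{2a-2}\geq\binom ga\binom{g-4}{a-2}$. Therefore
\[ b_{d-1}(\Delta,\Delta')\leq\Big(g+\frac{g-3}{2}\Big)(2g-4)!<(2g-3)!. \]
Since $H_d(Y)$ is the kernel of $H_d(Y,\Delta)\to H_{d-1}(\Delta,\Delta')$, the lemma follows.
\end{proof}

\subsection{Proof of Main Theorem~\ref{thm:top}}

By Lemmas~\ref{lem:chiH} and~\ref{lem:chiK}, the module $H_d(Y;\Q)$ contains a copy of $\Q[Q_0]$, and so it is infinite dimensional. By Proposition~\ref{prop:inject}, the group $H_d(X;\Z)$ has infinite rank. We showed in Section~\ref{sec:dim} that it is free. \qed

\smallskip

Finally, $\Hc_3$ is simply connected, and its only nonzero reduced homology group is $H_2$, which is free of countably infinite rank. By the Hurewicz theorem, a basis is represented by maps of $2$-spheres. The resulting map from a bouquet is a homotopy equivalence by Whitehead's theorem. This proves Corollary~\ref{cor:three}.

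\end{document}
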